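\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\newtheorem{question}{Question}

\title{RAC Drawings of 3-Edge-Colorable Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a RAC (Right Angle Crossing) drawing of a graph, edges may cross only if they are perpendicular. Whether every degree-$3$ graph has such a drawing with straight-line edges is an old question. Angelini, Bekos, Katheder, Kaufmann and Pfister settled it for $3$-edge-colorable graphs, with quadratic area and, given the coloring, in linear time.

We give a short, self-contained proof of their theorem with the same bounds. The coordinates are read off two vertex lists, each of which serves as the queue for building the other. Correctness comes down to the planarity of a monotone path whose two ends are its leftmost vertices. The same proof covers every degree-$3$ graph that becomes $3$-edge-colorable when one edge is deleted.
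\end{abstract}

\section{Introduction}

Every planar graph can be drawn with straight edges and no crossings on a grid of quadratic size~\cite{FPP}. For a non-planar graph crossings are unavoidable, but experiments indicate that they do little harm when their angles are large~\cite{HEH}. This led Didimo, Eades and Liotta~\cite{DEL} to study \emph{RAC drawings}, in which crossing edges are perpendicular. An $n$-vertex graph with a straight-line RAC drawing has at most $4n-10$ edges for $n\ge4$~\cite{DEL}, and recognizing these graphs is NP-hard~\cite{ABS}. It is therefore natural to look for simple sufficient conditions, such as a bound on the degree; see~\cite{ACD}.

\begin{question}\label{q:cubic}
Is maximum degree $3$ enough to guarantee a straight-line RAC drawing?
\end{question}

Argyriou, Bekos, Kaufmann and Symvonis~\cite{ABKS} gave a positive answer for Hamiltonian graphs. Angelini, Bekos, Katheder, Kaufmann and Pfister~\cite{ABKKP} did so for $3$-edge-colorable graphs, and theirs is the only earlier proof of this result that we know. With bends, larger degrees can be handled: one bend per edge suffices for degree $4$~\cite{ABKKP}, and two suffice for degree $8$~\cite{apRAC}.

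\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{ABKKP} (Theorem~\ref{thm:main}). The original proof first removes degree-$1$ vertices by a gadget. It then forms an auxiliary graph on the two-colored paths and cycles, proves it connected, and traverses it to order the two families of cycles by two different rules. Finally, it shows that one color class is uncrossed by distinguishing four cases, according to which cycles an edge closes, and repairs an edge that may close two cycles.

We set one edge aside \emph{before} ordering anything. A single rule, symmetric in $x$ and $y$, then produces both vertex orders, with no gadget and no auxiliary graph. Next, instead of asking what can cross a given edge, we show that two subgraphs of maximum degree $2$ are each drawn without crossings. By symmetry this is one short check, and it replaces the four cases. The argument also applies, unchanged, to some graphs that are not $3$-edge-colorable (Corollary~\ref{cor:edge}).

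What is new is the proof; the drawings are of the same kind as in~\cite{ABKKP}. From that paper we keep the roles of the three colors (horizontal, vertical, uncrossed) and the idea of letting each order decide where the cycles of the other order are opened. Drawing a cycle as a monotone path closed by its leftmost edge, and pulling two extreme vertices outwards to make room for a last edge, go back to~\cite{ABKS}. Using one coordinate for each of two subgraphs is the two-path technique of Brass et al.~\cite{Brass}. Duncan, Eppstein and Kobourov~\cite{DEK} applied it to two families of cycles, without any condition on angles.

\section{Preliminaries}

Graphs are finite and simple. A \emph{degree-$3$} graph has maximum degree at most $3$. A \emph{$3$-edge-coloring} is a partition of the edges into three possibly empty matchings.

A \emph{drawing} maps the vertices to distinct points and the edges to the straight segments between them, so that no vertex lies on an edge not incident to it. In a drawing, edges cannot overlap, and adjacent edges meet only in their common endpoint. A common point of two non-adjacent edges is a \emph{crossing}. A drawing is \emph{plane} if it has no crossing, and \emph{RAC} if any two crossing edges are perpendicular.

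\section{Straight-line RAC drawings of 3-edge-colorable graphs}

This section contains the whole proof, which uses no outside result.

\begin{theorem}[Angelini et al.~\cite{ABKKP}]\label{thm:main}
Let $G=(V,E)$ be an $n$-vertex degree-$3$ graph, given with a $3$-edge-coloring. A RAC drawing of $G$ on a $2n\times2n$ integer grid can be computed in $O(n)$ time.
\end{theorem}

Drawings of connected components can be put side by side, so let $G$ be connected with $n\ge2$. Pick an edge $ab$ and delete it. Let $S$ be what remains of its color class, and call the other two classes $M_x$ and $M_y$. Define
\[
H_x=(V,\,M_x\cup S)\qquad\text{and}\qquad H_y=(V,\,M_y\cup S).
\]
Each component of these two graphs is a path, possibly a single vertex, or a cycle whose edges alternate between two colors. Since $a$ and $b$ have no edge in $S$,
\begin{equation}\label{eq:ends}
\text{$a$ is an end of a path of $H_y$, and $b$ is an end of a path of $H_x$.}
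\end{equation}
We will make $H_x$ and $H_y$ plane, so that only edges of $M_x$ and $M_y$ can cross each other. Everything below is symmetric under exchanging $x$ with $y$ and $a$ with $b$. Figure~\ref{fig:example} shows an example.

\paragraph{Computing two vertex lists.}
For $z\in\{x,y\}$ we build a list $L_z$ by appending whole components of $H_z$, each in the order of a walk along it. A path is walked from one end to the other. A cycle is walked from a specified vertex $s$, beginning with the edge of $M_z$ at $s$. This walk omits the edge of $S$ that joins its last vertex to $s$, which we call the \emph{closing edge} of the cycle.
\begin{enumerate}
\item Start $L_y$ with the path of $H_y$ that begins at $a$, and $L_x$ with the path of $H_x$ that begins at $b$.
\item While some list has an unread entry, read the first unread entry $s$ of that list. If $s$ is missing from the other list $L_z$, append to $L_z$ the component of $H_z$ containing $s$; if it is a cycle, walk it from $s$.
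\end{enumerate}
No vertex enters a list twice, and at the end both lists contain the same set of vertices. This set contains $a$ and $b$ and is a union of components of $H_x$ as well as of $H_y$. No edge of $G$ leaves it, so it equals $V$.

\begin{property}\label{prop:first}
Let $C$ be a cycle of $H_y$, walked from $s$ to $t$. Then $s$ is the first and $t$ is the second vertex of $C$ in $L_x$.
\end{property}

\begin{proof}
The cycle $C$ was appended when $s$ was read in $L_x$. No vertex of $C$ precedes $s$ in $L_x$, since reading it would have appended $C$ earlier. The component $D$ of $H_x$ containing the edge $st\in S$ was therefore appended before $C$, at a time when neither $s$ nor $t$ was in $L_y$. Hence the step that appended $D$ was not the reading of $s$ or $t$, and so $st$ is not a closing edge of $D$. Thus $s$ and $t$ are consecutive in $L_x$, and $t$ comes directly after $s$.
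\end{proof}

\paragraph{Computing the coordinates.}
The ends of an edge of $M_z$ are consecutive in $L_z$. Give both of them the smaller of their two positions in $L_z$ as $z$-coordinate, and give every other vertex its own position; positions run from $1$ to $n$. Finally, reset
\[
y(a)=x(b)=1-n.
\]
Since $a$ is first in $L_y$ and $b$ is first in $L_x$, the following holds for $z\in\{x,y\}$.

\begin{property}\label{prop:mono}
The $z$-coordinate never decreases along $L_z$, and two vertices have the same $z$-coordinate only if an edge of $M_z$ joins them.
\end{property}

As $M_x$ and $M_y$ are disjoint, the vertices occupy distinct points. Moreover, every edge of $M_y$ not incident to $a$ is horizontal, and every edge of $M_x$ not incident to $b$ is vertical.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.36,
  vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=11pt,font=\scriptsize}]
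\node[vtx] (a) at (3,-9) {$a$};
\node[vtx] (b) at (-9,3) {$b$};
\node[vtx] (v1) at (1,5) {1};
\node[vtx] (v2) at (3,9) {2};
\node[vtx] (v3) at (5,1) {3};
\node[vtx] (v4) at (9,3) {4};
\node[vtx] (v5) at (7,5) {5};
\node[vtx] (v6) at (9,7) {6};
\node[vtx] (v7) at (5,7) {7};
\node[vtx] (v8) at (7,9) {8};
\draw[gray] (a)--(b);
\draw[red,thick] (v5)--(v6) (v7)--(v8);
\draw[red,line width=2pt] (v1)--(v2) (v3)--(v4);
\draw[blue,thick,dashed] (a)--(v3) (b)--(v4) (v1)--(v5) (v7)--(v6) (v2)--(v8);
\draw[green!45!black,very thick,dotted] (b)--(v1) (a)--(v2) (v3)--(v7) (v5)--(v8) (v4)--(v6);
\node[anchor=west] at (11,2) {$L_y=(a,3,4,b\mid 1,5,6,7,8,2)$};
\node[anchor=west] at (11,0) {$L_x=(b,1,2,a\mid 3,7,8,5,6,4)$};
\end{tikzpicture}
\caption{The construction for a cubic graph on ten vertices. The edges of $M_y$ are dashed, those of $M_x$ dotted, and those of $S$ solid red, with the two closing edges in bold. Bars separate the components in each list.}
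\label{fig:example}
\end{figure}

\begin{lemma}\label{lem:plane}
These coordinates give plane drawings of $H_y$ and of $H_x$.
\end{lemma}

\begin{proof}
By symmetry we consider only $H_y$. By Property~\ref{prop:mono}, its components lie in disjoint horizontal strips, so it suffices to examine one component $C$. The walk along $C$ never descends and has no two consecutive horizontal edges. It is therefore a simple polygonal path.

It remains to add the closing edge $st$ when $C$ is a cycle, walked from $s$ to $t$. Properties~\ref{prop:first} and~\ref{prop:mono} give
\[
x(s)<x(t)\le x(w)\qquad\text{for every vertex $w\ne s$ of $C$.}
\]
So $st$ meets the path $C-s$ only in $t$. The other edge of $C$ at $s$ is horizontal, because it is in $M_y$ and $a\notin C$. Since $st$ is not horizontal, these two edges meet only in $s$.
\end{proof}

We now put $ab$ back. This segment lies in the half-plane $x+y\le1$, whereas all vertices other than $a$ and $b$ lie in the quadrant $x,y\ge1$. Hence $ab$ contains no other vertex and is not crossed. Since $H_x$ and $H_y$ span $V$, Lemma~\ref{lem:plane} shows that we have a drawing of $G$ in which every crossing involves an edge $e\in M_y$ and an edge $f\in M_x$.

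If $e$ were incident to $a$, its other end would have $y$-coordinate $1$, so its interior would lie below the line $y=1$. But $f$, which is not adjacent to $e$, would avoid $a$ and thus have no point below that line. So $e$ is not incident to $a$ and is horizontal. Symmetrically, $f$ is vertical, and the drawing is RAC.

All coordinates are integers between $1-n$ and $n$. Each vertex is appended and read once per list, membership in a list is recorded by a flag, and an end of a path is found in time proportional to its length. The running time is thus $O(n)$, which proves Theorem~\ref{thm:main}.\qed

\medskip
The color of $ab$ served only to obtain~\eqref{eq:ends}, and we can do without it.

\begin{corollary}\label{cor:edge}
The conclusion of Theorem~\ref{thm:main} also holds for a degree-$3$ graph $G$ that is given with an edge $ab$ and a $3$-edge-coloring of $G-ab$.
\end{corollary}

\begin{proof}
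By Theorem~\ref{thm:main} we need only draw the component containing $ab$. In $G-ab$, choose a color missing at $a$ and a color missing at $b$. If they coincide, call that class $S$. Otherwise call the first $M_y$ and the second $M_x$. Give the remaining classes the remaining names. In both cases~\eqref{eq:ends} holds, and the rest of the proof applies verbatim.
\end{proof}

For example, Corollary~\ref{cor:edge} covers all Hamiltonian degree-$3$ graphs~\cite{ABKS}, including those that are not $3$-edge-colorable. Delete one edge of a Hamiltonian cycle, use two colors on the resulting path, and use the third on the chords.

\section{Conclusions and Open Problems}

The theorem of Angelini et al.\ follows from one scan of two lists and one planarity check. We close with two problems.
\begin{itemize}
\item To our knowledge, Question~\ref{q:cubic} is still open. By parity, a cubic graph covered by Corollary~\ref{cor:edge} is already $3$-edge-colorable. Can the scan accommodate more uncolored edges? Bridgeless cubic graphs of oddness $2$ are treated in~\cite{ABKKP}.
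\item In our drawings every crossing is formed by a horizontal and a vertical edge, so they are axis-parallel in the sense of~\cite{apRAC}. Does some degree-$3$ graph have no RAC drawing of this restricted kind?
\end{itemize}

\end{document}
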